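# Can You Guess the Next Expert? A Short Proof of the Robust Aggregation Bounds for Substitutable Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neyman and Roughgarden proved that if the signals of $k$ experts are projective substitutes, then averaging their forecasts attains an approximation ratio of about $1.866/k$, and extremizing the average attains about $2.598/k$. We give one short proof of both results, with the exact constants for every $k$. The idea is that the value of all the signals together is at most the total squared error of a listener who guesses each forecast before hearing it. If the listener always guesses a fixed multiple of the first forecast, both theorems follow by expanding a square. A listener who uses a running average gives the ratios $2/(k+1)$ and $(4-o(1))/k$, whose leading constants are optimal.

## 1. Introduction

Imagine phoning $k$ agronomists, one after another, to ask how large this year's harvest will be. Before each call, you write down what you expect to hear. If your guesses are good, it is tempting to conclude that the later agronomists had little to add. In general this is wrong, since two pieces of evidence can be worthless apart and decisive together. But under the *projective substitutes* condition of Neyman and Roughgarden [NR22], the conclusion is right: an expert's marginal contribution is at most your squared error in guessing their forecast.

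This observation leads quickly to the main results of [NR22]. Those results concern an aggregator who sees the forecasts but not the evidence behind them. The aggregator's *approximation ratio* is their improvement over the prior, as a fraction of the improvement available to someone who sees all the evidence. Following a random expert guarantees $1/k$, and the question is how much better one can do.

### 1.1. Our Results

In Sections 3 and 4 we reprove the two main theorems of [NR22] at full strength. Throughout, we write
$$R:=\sqrt{3k^2-3k+1}.$$

- **(Theorem 3.1) Averaging attains a ratio of $(2k-1+R)/(2k^2)\approx 1.866/k$.**
- **(Theorem 4.1) Averaging and then extremizing by a factor of $3k/(R+2)$ attains a ratio of $9(R+1)/(2(R+2)^2)\approx 2.598/k$.**

Both are obtained by substituting a number into one inequality. The only outside fact we use is that conditional expectation is an orthogonal projection.

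Section 5 is not needed for these proofs. It shows what a better guess yields.

- **(Theorem 5.1) Averaging attains $2/(k+1)$, and extremizing attains $(4-o(1))/k$.** These match the known negative results to first order. To our knowledge, both guarantees are new.

### 1.2. Related Work

**The original proof.** The model, the projective substitutes condition, and Theorems 3.1 and 4.1 are due to [NR22]. That paper is also the basis of Chapter 7 of Neyman's thesis [Ney24], and we know of no other proof. It decomposes the error of the average using the experts' pairwise disagreements. It bounds these with a two-parameter lemma, proved through auxiliary projections, four Pythagorean identities and a weighted Cauchy–Schwarz inequality. It then applies the random expert bound under a sign condition and solves a constrained optimization problem. For extremization, the calculation is redone with a third parameter.

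We keep two ideas from that proof: telescoping over the experts, and comparing one expert's prediction of another's forecast with a linear prediction. The difference is that we fix the slope of the linear prediction in advance and use the same slope for every pair. The resulting bound involves only the two quantities that determine the aggregator's performance, so none of the steps listed above is needed. (In hindsight, our slope $t$ corresponds to $1/(2a)$ in [NR22, Lemma 3.2].)

**Robust aggregation and substitutes.** Worst-case forecast aggregation was introduced by Arieli, Babichenko and Smorodinsky [ABS18]. Later work treats it algorithmically [GHH+25] and allows additional questions to the experts [FMNW25]. Projective substitutes strengthens the weak substitutes condition of Chen and Waggoner [CW16].

**Sequential prediction.** The running-average identity in Section 5 is classical. It is Welford's update for a sum of squares [Wel62], and such identities are standard in online learning [AW01].

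## 2. Preliminaries

### 2.1. Information Structures

An *information structure* consists of signals $\sigma_1,\dots,\sigma_k$ and a real random variable $Y$ with $\mathbb E[Y^2]<\infty$, all on one probability space. Write $[j]=\{1,\dots,j\}$ and $[0]=\emptyset$. For $A,B\subseteq[k]$, let
$$Y_A:=\mathbb E[Y\mid \sigma_i:i\in A],\qquad Y_{B\to A}:=\mathbb E[Y_B\mid \sigma_i:i\in A].$$
Expert $i$ reports the forecast $Y_i:=Y_{\{i\}}$. We write $\langle Z,W\rangle=\mathbb E[ZW]$ and $\|Z\|^2=\mathbb E[Z^2]$.

**Definition 2.1** ([NR22]). An information structure satisfies *projective substitutes* if for all $A,B\subseteq[k]$ and $i\in[k]$,
$$\|Y_{B\cup\{i\}}-Y_{B\cup\{i\}\to A\cup\{i\}}\|^2\le\|Y_B-Y_{B\to A}\|^2. \tag{1}$$

The condition does not depend on how the experts are numbered.

### 2.2. Improving on the Prior

The *value* of an estimate $X$ is $v(X):=\|Y-\mathbb E[Y]\|^2-\|Y-X\|^2$. We say that $X$ *attains an approximation ratio of $\alpha$* if $v(X)\ge\alpha\, v(Y_{[k]})$. We study the estimates
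$$\bar Y:=\frac1k\sum_{i=1}^kY_i\qquad\text{and}\qquad X_d:=\mathbb E[Y]+d\,(\bar Y-\mathbb E[Y]).$$
The average $\bar Y=X_1$ is available in the *prior-free setting*, where the aggregator sees only the forecasts. Other *extremization factors* $d$ require the *known prior setting*, where the aggregator also sees $\mathbb E[Y]$.

Adding a constant to $Y$ adds the same constant to every $Y_A$, $Y_{B\to A}$ and $X_d$. It therefore affects neither (1) nor the values of these estimates. **In all proofs we assume that $\mathbb E[Y]=0$**, so that $Y_\emptyset=0$ and $X_d=d\bar Y$.

### 2.3. Projections

Conditioning on the signals in $A$ is the orthogonal projection onto the square-integrable functions of those signals. In particular $\langle Y,Y_A\rangle=\|Y_A\|^2$. Define
$$V:=\|Y_{[k]}\|^2,\qquad s:=\frac1k\sum_{i=1}^k\|Y_i\|^2,\qquad m:=\|\bar Y\|^2 .$$
Since $v(X)=2\langle Y,X\rangle-\|X\|^2$, we have
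$$v(Y_{[k]})=V\qquad\text{and}\qquad v(X_d)=2ds-d^2m. \tag{2}$$

## 3. The Prior-Free Setting

By (2), our task is to bound $V$ from above by a linear combination of $s$ and $m$.

**Theorem 3.1** ([NR22, Theorem 3.1]). *Under projective substitutes, $\bar Y$ attains an approximation ratio of*
$$\frac{2k-1+R}{2k^2}=\frac2k-\frac{k-1}{2k(2k-1+R)}-\frac1{k^2}=\Big(1+\frac{\sqrt3}2\Big)\frac1k-O\Big(\frac1{k^2}\Big).$$

*Proof.* Let $\Delta_j:=\|Y_{[j]}\|^2-\|Y_{[j-1]}\|^2$ be the marginal contribution of expert $j$, so that $V=\sum_j\Delta_j$. The following lemma, proved below, is our only use of projective substitutes.

**Lemma 3.2.** *If $G$ is a square-integrable function of $\sigma_1,\dots,\sigma_{j-1}$, then $0\le\Delta_j\le\|Y_j-G\|^2$.*

Fix $t>0$. Apply the lemma with the guess $G=0$ for expert 1 and $G=tY_1$ for everyone else. Any expert $i$ can be placed first, so for every $i$,
$$V\le\|Y_i\|^2+\sum_{j\ne i}\|Y_j-tY_i\|^2=\big(1-(1-t)^2\big)\|Y_i\|^2+\sum_{j=1}^k\|Y_j-tY_i\|^2 .$$
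The last sum equals $ks-2kt\langle\bar Y,Y_i\rangle+kt^2\|Y_i\|^2$. Averaging over $i$ gives
$$V\le\big(k+2t+(k-1)t^2\big)s-2kt\,m. \tag{3}$$

We now choose $d$ so that the right-hand side is a multiple of $v(X_d)$. Put $t=k/u$ with $u>0$, and define $d$ by
$$\frac{4k}{d}=u+2+\frac{k(k-1)}u. \tag{4}$$
Dividing (3) by $2kt$ gives $uV/(2k^2)\le 2s/d-m$. By (2), this says that
$$v(X_d)\ge\frac{u\,d^2}{2k^2}\,V. \tag{5}$$

Take $u=2k-1+R$. Since $(2k-1)^2-R^2=k(k-1)$, we have $k(k-1)/u=2k-1-R$. Thus (4) gives $d=1$, and (5) gives the ratio $(2k-1+R)/(2k^2)$. The other two forms in the statement follow from the same identity and from $R=\sqrt3\,k+O(1)$. ∎

*Proof of Lemma 3.2.* Start from $A=[j-1]$ and $B=\{j\}$, and apply (1) successively with $i=1,\dots,j-1$. The set $A$ stays fixed while $B$ grows to $[j]$. Since $Y_{[j]\to[j-1]}=Y_{[j-1]}$, we obtain
$$\|Y_{[j]}-Y_{[j-1]}\|^2\le\|Y_j-Y_{\{j\}\to[j-1]}\|^2 .$$
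The left-hand side equals $\Delta_j$ by the Pythagorean theorem. The right-hand side is at most $\|Y_j-G\|^2$, because $Y_{\{j\}\to[j-1]}$ is the function of $\sigma_1,\dots,\sigma_{j-1}$ closest to $Y_j$. ∎

## 4. The Known Prior Setting

An aggregator who knows the prior is not restricted to $d=1$, so we may use any $u>0$ in (5).

**Theorem 4.1** ([NR22, Theorem 4.1]). *Let $d=\dfrac{3k}{R+2}=\dfrac{k(R-2)}{k^2-k-1}$. Under projective substitutes, $X_d$ attains an approximation ratio of*
$$\frac{9(R+1)}{2(R+2)^2}=\frac{R^3-9k^2+9k+1}{2(k^2-k-1)^2}=\frac{3\sqrt3}{2k}-O\Big(\frac1{k^2}\Big).$$

*Proof.* Take $u=R+1$. Since $R^2-1=3k(k-1)$, the right-hand side of (4) is $R+3+\frac{R-1}3=\frac43(R+2)$. Thus $d=3k/(R+2)$, and (5) gives the ratio $9(R+1)/(2(R+2)^2)$.

The alternative expressions, which are the ones in [NR22], follow from $3(k^2-k-1)=(R-2)(R+2)$ and
$$R^3-9k^2+9k+1=R^3-3R^2+4=(R+1)(R-2)^2 .$$
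The asymptotic form again follows from $R=\sqrt3\,k+O(1)$. ∎

This completes the proof of both main theorems.

## 5. The Optimal Leading Constants

So far our listener has ignored every forecast but the first. We now let the listener use all the forecasts heard so far. Write $H_k=1+\frac12+\dots+\frac1k$.

### 5.1. Positive Results

**Theorem 5.1.** *Under projective substitutes:*

*(i) $\bar Y$ attains an approximation ratio of $\dfrac2{k+1}$.*

*(ii) For $d=\dfrac{2k}{k+H_k}$, the estimate $X_d$ attains an approximation ratio of $\dfrac{4k}{(k+H_k)^2}=\dfrac4k-O\Big(\dfrac{\log k}{k^2}\Big)$.*

*Proof.* Let $P_j=Y_1+\dots+Y_j$, with $P_0=0$, and fix $\lambda>0$. For expert $j$, guess $P_{j-1}/n$, where $n=\lambda+j-1$. Lemma 3.2 and an expansion of the squares give
$$\frac n{n+1}\Delta_j\le\frac n{n+1}\Big\|Y_j-\frac{P_{j-1}}n\Big\|^2=\|Y_j\|^2+\frac{\|P_{j-1}\|^2}n-\frac{\|P_j\|^2}{n+1}.$$
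Summing over $j$, the last two terms telescope:
$$\sum_{j=1}^k\Big(1-\frac1{\lambda+j}\Big)\Delta_j\le ks-\frac{k^2}{\lambda+k}\,m. \tag{6}$$

For (i), take $\lambda=k$. Since every $\Delta_j\ge0$, the left-hand side of (6) is at least $\frac k{k+1}V$. By (2), the right-hand side is $\frac k2\,v(\bar Y)$.

For (ii), let $\lambda\to0$ in (6). Lemma 3.2 with $G=0$ gives $\Delta_j\le\|Y_j\|^2$, so
$$V\le ks-km+\sum_{j=1}^k\frac{\|Y_j\|^2}j .$$
This holds for every numbering of the experts. Averaging over the $k$ cyclic renumberings gives $V\le(k+H_k)s-km$. By (2), the right-hand side equals $k\,v(X_d)/d^2$ for the stated $d$. Hence $v(X_d)\ge d^2V/k$. ∎

These bounds are weaker than Theorems 3.1 and 4.1 when there are very few experts. They first overtake them at $k=6$ and $k=9$, respectively.

### 5.2. Negative Results

No prior-free strategy attains a ratio above $2/k-1/k^2$ on every information structure satisfying projective substitutes [NR22, Theorem 3.3]. So the constant 2 in Theorem 5.1(i) is optimal.

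The constant 4 is optimal as well. The following example appears in [Ney24] (see also [FMNW25, Example 1]), and we include the calculation for completeness.

**Proposition 5.2.** *Let $C,E_1,\dots,E_k$ be independent standard Gaussians, let $\sigma_i=(C,E_i)$, and let $Y=C+\sum_iE_i$. This structure satisfies projective substitutes, and no function of the forecasts and the prior attains a ratio above $4k/(k+1)^2$ on it.*

*Proof.* The quantity $\|Y_B-Y_{B\to A}\|^2$ equals $|B\setminus A|$ when $A\ne\emptyset$, and is at least $|B|$ when $A=\emptyset$. This implies (1).

The forecasts are $Y_i=C+E_i$, and the best function of them is $\mathbb E[Y\mid Y_1,\dots,Y_k]$. This is linear because the variables are jointly Gaussian, and so by symmetry it is a multiple of $\bar Y$. By (2), its value is at most $\max_d\,(2ds-d^2m)=s^2/m$. Here $s=2$, $m=(k+1)/k$ and $V=k+1$, so $s^2/(mV)=4k/(k+1)^2$. ∎

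### 5.3. Beyond the Leading Term?

Under projective substitutes, the best possible ratio is therefore $(2+o(1))/k$ without the prior and $(4+o(1))/k$ with it. Averaging and linear extremization achieve these, so nonlinear strategies can help only in lower-order terms. For $k=2$, Theorems 3.1 and 4.1 are exactly tight [NR22, Theorems 3.6 and 4.3]. We do not know the exact optimum for any $k\ge3$, or whether the harmonic number in Theorem 5.1(ii) can be replaced by a constant.
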